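# Two Copies Do Not Force EDT0L: Double Copying in Indexed Languages, and the Bounded-Exponent Condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Capturing a string of a language $L$ and backreferencing it once gives the double copy $\{w\#w \mid w\in L\}$. In 1976, Engelfriet and Skyum proved that $L$ must be an EDT0L language if its *triple* copy is an indexed language. Two copies are known to suffice in two subclasses of the indexed languages, namely the ET0L languages and the well-nested multiple context-free languages. In this paper, we settle the two-copy question for the whole class. The answer is negative: we give a language that is not EDT0L although its double copy is indexed. We also show that high powers are the only obstruction. If the double copy of $L$ is indexed, then for every $m$, some EDT0L subset of $L$ contains all strings of $L$ without an $m$-th power. Hence two copies do suffice for languages of bounded exponent, and the double copy of the Dyck language over one pair of brackets is not indexed.

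## 1. Introduction

A *backreference* repeats a string that was captured earlier. For instance, the expression $(_1(a+b)^*)_1\,\#\,\backslash 1$ describes $\{w\#w\mid w\in\{a,b\}^*\}$. Putting an arbitrary language $L\subseteq\Sigma^*$ in the capturing group, where $\#\notin\Sigma$, and using one or two references, we obtain

$$\mathrm{Copy}_2(L)=\{w\#w\mid w\in L\},\qquad \mathrm{Copy}_3(L)=\{w\#w\#w\mid w\in L\}.$$

A *copying theorem* tells which languages a grammar formalism can copy in this way. Such theorems are a standard tool for separating language classes.

Engelfriet and Skyum [6] proved that $\mathrm{Copy}_3(L)$ is an indexed language (IL) if and only if $L$ is EDT0L. They also proved that $\mathrm{Copy}_2(L)$ is ET0L if and only if $L$ is EDT0L. Kanazawa and Salvati [7] proved that $\mathrm{Copy}_2(L)$ is a well-nested multiple context-free language if and only if $L$ is EDT0L of finite index. Both of these double copying theorems concern proper subclasses of IL. To our knowledge, the following question has remained open since [6]:

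> If $\mathrm{Copy}_2(L)$ is indexed, must $L$ be EDT0L?

The difficulty is that one branch of a derivation can coordinate two places of a string while making nondeterministic choices. For example, $\{w\#w^R\mid w\in L\}$, where $w^R$ is the reversal of $w$, is indexed for every context-free $L$: run a pushdown automaton on the index stack and emit each letter on both sides.

We approach the question with the key idea of Nogami and Terauchi [11]. They showed that regular expressions with backreferences describe EDT0L languages by carrying the output and a tuple of memory cells along a finite-state path, in a unary parallel multiple context-free grammar (unary-PMCFG). They then controlled copying by recording in each nonterminal how often every cell will be referenced later.

We use the first construction with the index stack as the path. It captures all of $L$ except for the exponent of a single repeated factor. We then hide a tree inside that exponent. Counting future references turns a hypothetical unary-PMCFG for the resulting language into a numerical automaton, which we refute by a rank argument.

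The contributions are as follows:

- **(a)** There is a language that is not EDT0L and whose double copy is indexed (Theorem 9). Thus, the number three in the theorem of Engelfriet and Skyum is optimal.
- **(b)** If $\mathrm{Copy}_2(L)$ is indexed, then for every $m$, an EDT0L subset of $L$ contains every string of $L$ without an $m$-th power (Theorem 4).
- **(c)** The double copying theorem holds for languages of bounded exponent, and for language classes closed under inverse homomorphisms (Corollary 6).
- **(d)** The double copy of the Dyck language over one pair of brackets is not indexed (Corollary 7).

Section 2 fixes the definitions. Section 3 proves (b)–(d), and Sections 4 and 5 prove (a). Section 6 discusses earlier work and the origins of our tools, and Section 7 concludes.

## 2. Preliminaries

Let $\mathbb N=\{0,1,2,\dots\}$. We write $|w|_b$ for the number of occurrences of $b$ in $w$. An *$m$-th power* is a string $z^m$ with $z\ne\varepsilon$. A language has *bounded exponent* if, for some $m$, none of its strings has an $m$-th power as a factor.

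**Definition 1** ([1]). An *indexed grammar* has finite sets of terminals, nonterminals and indices, a start symbol $S$, and finitely many rules $A\to\alpha$ and $A[f]\to\alpha$. Here $f$ is an index, and $\alpha$ is a string of terminals, nonterminals $B$, and expressions $B[g]$ with $g$ an index.

A *configuration* $A[\gamma]$ is a nonterminal with a stack $\gamma$ of indices, whose top is on the left. A rule $A\to\alpha$ rewrites $A[\gamma]$, and a rule $A[f]\to\alpha$ rewrites $A[f\gamma]$. In both cases the result is $\alpha$ with each $B$ replaced by $B[\gamma]$ and each $B[g]$ by $B[g\gamma]$. We identify $A$ with $A[\varepsilon]$. The language of the grammar is the set of terminal strings derived from $S$.

No rule tests for an empty stack. Hence, a derivation stays valid when the same string is placed under all of its stacks.

**Definition 2** ([10, 15]). A *unary-PMCFG* has finitely many nonterminals, each deriving tuples of strings of a fixed dimension. The start symbol has dimension one. There are finitely many rules, of two forms:

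- $A\to(w_1,\dots,w_d)$ lets $A$ derive a constant tuple.
- $A\to\varphi\,B$ lets $A$ derive $\varphi(\mathbf w)$ whenever $B$ derives $\mathbf w$. Each component of $\varphi(\mathbf w)$ is a fixed concatenation of terminals and components of $\mathbf w$, which may be used any number of times.

Unary-PMCFGs generate exactly the EDT0L languages [10], and the reader may take this as the definition of EDT0L. Every EDT0L language is indexed [14]. The class is closed under homomorphisms and, more generally, under deterministic finite-state transductions (see [4, Section 4]).

**Example 3.** Given a unary-PMCFG for $L$ with start symbol $S$, the new start rule $S'\to(\lambda x.\,x\#x)\,S$ yields $\mathrm{Copy}_2(L)$. So the double copy of an EDT0L language is always indexed.

For $K\in\{\mathbb N,\mathbb Z\}$, a function $Y$ on strings is *$K$-rational of dimension $r$* if $Y(\pi)=\mathbf a\,\mu(\pi)\,\mathbf b$, where $\mu$ is a homomorphism into the $r\times r$ matrices over $K$, and $\mathbf a,\mathbf b$ are vectors over $K$. Rational functions are closed under pointwise sums and products, and they include the characteristic functions of regular languages [3].

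## 3. An indexed double copy forces EDT0L up to a single power

**Theorem 4.** *Suppose that $\mathrm{Copy}_2(L)$ is indexed. For every $m\ge1$, there is an EDT0L language $L_m\subseteq L$ such that every $w\in L\setminus L_m$ has the form $uz^nx$ with $z\neq\varepsilon$, $n\ge m$ and $ux\in L$.*

We first describe the idea. The branch of a derivation tree that leads to $\#$ is its *spine*. A configuration off the spine derives only one string, so this string can be kept in a memory cell and updated when an index is pushed. The remaining problem is that the spine can make arbitrarily complicated excursions above a stack. We show that, up to the last real choice on the spine, changing an excursion changes only the exponent of one factor. Finitely many excursions then account for all small exponents.

Fix an indexed grammar for $\mathrm{Copy}_2(L)$. We may assume the following.

1. Every rule has one of the forms $A\to BC$, $A\to B$, $A\to B[f]$, $A[f]\to B$, or $A\to a$ with $a\in\Sigma\cup\{\#,\varepsilon\}$.
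2. Each nonterminal is *central* or *plain*, and $S$ is central. Regard $\#$ as central too. The right-hand side of a rule has exactly one central symbol if the left-hand side is central, and none otherwise.
3. A nonterminal with more than one rule has only rules of the form $A\to B$.

For (2), take two copies of each nonterminal. For (3), introduce a new nonterminal for each rule.

A plain configuration occurring in a complete derivation derives exactly one terminal string. Otherwise, we could change one side of $w\#w$ and leave the other unchanged. A *left context* of a central configuration $c$ is a string $u\in\Sigma^*$ such that $S\Rightarrow^*u\,c\,v$ for some $v\in\Sigma^*$.

**Lemma 5.** *Suppose that a central configuration $c$ derives at least two terminal strings, and let $u_0$ be a shortest left context of $c$. There is $z\ne\varepsilon$ such that every left context of $c$ lies in $u_0z^*$.*

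*Proof.* Let $c$ derive distinct strings $x\#y$ and $x'\#y'$. If $S\Rightarrow^*ucv$ and $S\Rightarrow^*u'cv'$, then

$$ux=yv,\quad ux'=y'v,\quad u'x=yv',\quad u'x'=y'v'.$$

In particular, $x\ne x'$. In the free group on $\Sigma$, put $g=u^{-1}u'$ and $h=x'x^{-1}\neq1$. The equations give $x^{-1}gx=v^{-1}v'=x'^{-1}gx'$, so $g$ commutes with $h$.

Suppose that $g\ne1$. After exchanging $x$ and $x'$ if necessary, $g$ and $h$ are positive powers of a common element. Their reduced forms therefore have the same first letter and the same last letter. In $g$, all negative letters precede all positive ones, and in $h$ the order is opposite. Hence, either both are entirely positive or both are entirely negative.

Commuting nonempty strings have the same primitive root. So $g$ is an integer power of the primitive root $z$ of the positive one of $h^{\pm1}$. This $z$ does not depend on $u,u'$, and taking $u=u_0$ proves the claim. If $c$ has only one left context, any $z$ will do. ∎

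We now define the memory cells. Let $\Pi(\gamma)$ be the set of nonterminals $A$ such that $A[\gamma]$ derives a terminal string. Then $A\in\Pi(f\gamma)$ if and only if $A[f]\Rightarrow^*\alpha$ for some string $\alpha$ over $\Sigma\cup\{\#\}\cup\Pi(\gamma)$. So $\Pi(f\gamma)$ is determined by $f$ and $\Pi=\Pi(\gamma)$, and we denote it by $f\cdot\Pi$.

Fix one such $\alpha$ for each triple $(A,f,\Pi)$. Obtain $\alpha^-$ by deleting everything after the central symbol, if there is one, and then deleting $\#$. The *head* of a terminal string is its part before $\#$, or the whole string if $\#$ does not occur. For $A\in\Pi(\varepsilon)$, let $\theta_\varepsilon(A)$ be the head of some string derived from $A$. Define

$$\theta_{f\gamma}(A)=\theta_\gamma(\alpha^-),\tag{1}$$

where $\theta_\gamma$ is extended to a homomorphism fixing $\Sigma$. By induction, $\theta_\gamma(A)$ is the head of some string derived from $A[\gamma]$.

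Next, we select finitely many excursions. For central $B,B'$, let $\mathcal E(\Pi,B,B')$ be the set of strings $\beta$ over $\Sigma\cup\Pi$ such that $B\Rightarrow^*\beta B'\beta'$ for some $\beta'$ over $\Sigma\cup\Pi$. For each $\Lambda\subseteq\Sigma\cup\Pi$, consider the vectors $(|\beta|_y)_{y\in\Lambda}$ of these strings, ordered componentwise. Call such a vector *low* if there is no chain of $m$ of these vectors strictly below it.

The low vectors form a union of $m$ antichains, so there are finitely many by Dickson's lemma. For each $\Lambda$ and each low vector, *select* one string of $\mathcal E(\Pi,B,B')$ with that vector. If $\varepsilon\in\mathcal E(\Pi,B,B')$, then it is selected, by the case $\Lambda=\Sigma\cup\Pi$.

The unary-PMCFG $G_m$ has a start symbol $S'$ and nonterminals $\langle B,\Pi\rangle$ for central $B$. The latter derive tuples $(u,\theta)$, where $u$ is the output so far and $\theta$ has one cell for each member of $\Pi$. The rules are:

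- $\langle S,\Pi(\varepsilon)\rangle\to(\varepsilon,\theta_\varepsilon)$.
- $\langle B',f\cdot\Pi\rangle\to\varphi\,\langle B,\Pi\rangle$ for each rule $B\to B'[f]$, where $\varphi$ keeps $u$ and updates $\theta$ by (1).
- $\langle B',\Pi\rangle\to\big(\lambda(u,\theta).(u\,\theta(\beta),\theta)\big)\langle B,\Pi\rangle$ for each selected $\beta\in\mathcal E(\Pi,B,B')$.
- $S'\to\big(\lambda(u,\theta).\,u\,\theta(B)\big)\langle B,\Pi\rangle$ whenever $B\in\Pi$.

*Proof of Theorem 4.* Let $L_m$ be the language of $G_m$. By induction, each tuple derived from $\langle B,\Pi\rangle$ has the form $(u,\theta_\gamma)$, where $\Pi(\gamma)=\Pi$ and $u$ is a left context of $B[\gamma]$. Hence $L_m\subseteq L$.

Take $w\in L$ and a derivation tree of $w\#w$. By assumption (3), the last configuration on the spine derives only $\#$. Consider the first configuration on the spine that derives only one string. If it is the root, then $w=\theta_\varepsilon(S)\in L_m$. Otherwise, its parent $c=A[\gamma]$ derives at least two strings. Each child of $c$ derives only one, so $A$ has several rules. The rule applied at $c$ is thus of the form $A\to A'$. We get $w=ux$, where $u$ is the left context of $c$ in the tree and $x=\theta_\gamma(A')$.

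Split the spine from the root to $c$ at the pushes that are not undone before $c$. Each remaining piece leads from some $B[\eta]$ to some $B'[\eta]$ without popping any symbol of $\eta$. Cut the subtrees hanging from this piece at their topmost nodes with stack $\eta$. On the left, this leaves a string $\beta\in\mathcal E(\Pi(\eta),B,B')$. Since plain configurations of the tree derive unique strings, the piece contributes exactly $\theta_\eta(\beta)$ to $u$.

Replacing $\beta$ by any other member of $\mathcal E(\Pi(\eta),B,B')$ again gives a left context of $c$. Let $\Lambda$ consist of the symbols with nonempty image under $\theta_\eta$. The $\Lambda$-vector of $\beta$ determines $|\theta_\eta(\beta)|$, and a strictly smaller vector gives a strictly smaller length.

If the vector of some piece is not low, then $c$ has $m$ left contexts of distinct lengths less than $|u|$. By Lemma 5, $w=u_0z^nx$ with $n\ge m$, and $u_0x\in L$.

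Otherwise, replace each $\beta$ by the selected string with the same vector. The new left context has length $|u|$, so it equals $u$ by Lemma 5. The grammar $G_m$ can follow these pieces and pushes, then follow $A\to A'$ with $\beta=\varepsilon$, and output $ux$. Thus $w\in L_m$. ∎

**Corollary 6.**

1. *If $L$ has bounded exponent, then $\mathrm{Copy}_2(L)$ is indexed if and only if $L$ is EDT0L.*
2. *Let $\mathcal C$ be a language class closed under inverse homomorphisms. The double copies of all members of $\mathcal C$ are indexed if and only if $\mathcal C\subseteq\mathrm{EDT0L}$.*

*Proof.* Example 3 gives the "if" directions. In (1), $L=L_m$ for large $m$.

For (2), let $L\in\mathcal C$, let the homomorphism $e$ erase three new letters $0,1,2$, and put $L'=e^{-1}(L)$. There is an infinite square-free sequence $t_1t_2\cdots$ over these letters [17]. For $w=a_1\cdots a_n\in L$, the padded string $a_1t_1\cdots a_nt_n\in L'$ is square-free, since a square in it would give a square in $t_1\cdots t_n$. Hence $L=e(L'_2)$, which is EDT0L. ∎

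**Corollary 7.** *Let $D_1$ be the Dyck language with opening bracket $a$ and closing bracket $b$. Then $\mathrm{Copy}_2(D_1)$ is not indexed.*

*Proof.* Let $h(a)=a^6$ and $h(b)=b^6$, and let $h(0),h(1),h(2)$ be distinct Dyck strings of length six. With $e$ as above, $h(t)\in D_1$ if and only if $e(t)\in D_1$.

If $h(t)$ contains $z^{17}$ with $z\ne\varepsilon$, then it contains $2|z|$ consecutive code blocks with period $6|z|$, so $t$ contains a square. Therefore, if $\mathrm{Copy}_2(D_1)$ were indexed, the language $(D_1)_{17}$ would contain the code of the padded version of every Dyck string. A deterministic transducer computing $h(t)\mapsto e(t)$ would map $(D_1)_{17}$ onto $D_1$. However, $D_1$ is not EDT0L [13] (see also [4]). ∎

## 4. An indexed double copy does not force EDT0L

By Theorem 4, a counterexample has to keep its complexity in an exponent. We use the exponent to add up values along a tree.

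**Definition 8.** For a tree $T$ on the vertex set $\{1,\dots,k\}$ and a labeling $x\in\mathbb R^k$, let

$$\mathrm{val}(T,x)=\sum_{v=1}^k2^{2x_v}+\sum_{\{u,v\}\text{ an edge of }T}2^{x_u+x_v}.$$

Let $X_k$ be the set of these values over all trees $T$ on $k$ vertices and all $x\in\mathbb N^k$. The *tree-sum language* is

$$L_{\mathrm{tree}}=\{\,s\,c^{\,k|s|_b+y}\mid s\in\{a,b\}^*,\ k\ge1,\ y\in X_k\,\}.$$

**Theorem 9.** *$\mathrm{Copy}_2(L_{\mathrm{tree}})$ is indexed, but $L_{\mathrm{tree}}$ is not EDT0L. Consequently, $\mathrm{Copy}_3(L_{\mathrm{tree}})$ is not indexed.*

The last statement follows from the second by [6]. We prove the first statement here and the second in Section 5.

The grammar emits $s$ on the left and stores it at the bottom of the stack. It then traverses a labeled tree, emitting the contribution of each vertex on both sides. Finally, it emits $\#s$ in the middle.

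**Proposition 10.** *$\mathrm{Copy}_2(L_{\mathrm{tree}})$ is indexed.*

*Proof.* The indices are $a,b,\bot,\mathsf i,\mathsf e,\mathsf r$. The rules for the spine are

$$\begin{aligned}
&S\to P[\bot], && P\to aP[a]\mid bP[b]\mid N[\mathsf r],\\
&N\to N[\mathsf i]\mid BFG\,W\,BFG, && W\to N[\mathsf e]\mid U,\\
&U[\mathsf i]\to U,\quad U[\mathsf e]\to W, && U[\mathsf r]\to\#R.
\end{aligned}$$

The other rules are

$$\begin{aligned}
&R[a]\to Ra, && R[b]\to Rb, && R[\bot]\to\varepsilon,\\
&B[b]\to cB, && B[\bot]\to\varepsilon, && B[f]\to B\quad(f\ne b,\bot),\\
&F[\mathsf i]\to FFFF, && F[\mathsf e]\to c, && F[\mathsf r]\to c,\\
&G[\mathsf i]\to GG, && G[\mathsf e]\to H, && G[\mathsf r]\to\varepsilon,\\
&H[\mathsf i]\to HH, && H[\mathsf e]\to c, && H[\mathsf r]\to c.
\end{aligned}$$

Every complete derivation starts with $S\Rightarrow^*s\,N[\mathsf r\,s^R\bot]$. The nonterminal $N$ chooses the label of a new vertex, and $W$ either creates a child or leaves the current vertex through $U$. Thus, the spine performs a depth-first traversal of an arbitrary finite labeled tree.

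At a vertex $v$ with parent $u$, the stack is $\mathsf i^{x_v}\mathsf e\,\mathsf i^{x_u}\cdots\mathsf r\,s^R\bot$. On this stack, $B$, $F$ and $G$ derive $|s|_b$, $2^{2x_v}$ and $2^{x_u+x_v}$ letters $c$, respectively. At the root, $G$ derives $\varepsilon$ instead. After a tree $T$ with $k$ vertices has been traversed, the sentential form is $s\,c^n\#R[s^R\bot]\,c^n$ with $n=k|s|_b+\mathrm{val}(T,x)$. Finally, $R[s^R\bot]$ derives $s$. ∎

**Example 11.** Let $s=ab$, and take a root with label $1$ and one child with label $0$. The root contributes $1+4$ letters $c$ on each side, and the child contributes $1+1+2$. The derived string is $abc^9\#abc^9$.

## 5. The tree-sum language and unary-PMCFGs

**Proposition 12.** *$L_{\mathrm{tree}}$ is not EDT0L.*

The proof has four steps. First, we turn a grammar into an automaton that computes the numbers of $b$'s and $c$'s. Second, we pump the $b$'s to separate $k$ from $y$. Third, we use $k$ as a clock to cut each run into pieces with boundedly many numerical parameters. This writes $\mathrm{val}(T,\cdot)$ as a product of matrices of bounded size. Fourth, we show that large complete binary trees admit no such product.

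Every member of $X_k$ is a sum of $2k-1$ powers of two. So $X_k$ has at most $(1+\log_2N)^{2k-1}$ members up to $N$, which gives the following fact.

> **(S)** For integers $p$ and $q\neq0$, the set $\{t\in\mathbb N\mid p+qt\in X_k\}$ has density zero.

### 5.1. Counting future references

**Definition 13.** A *counting automaton* is a finite directed multigraph with initial and final states. Each state $q$ has a finite set $C_q$ of *cells*. Each edge from $q$ to $q'$ has a *cost* in $\mathbb N$ and a matrix in $\mathbb N^{C_q\times C_{q'}}$. Initial states have row vectors and final states have column vectors over $\mathbb N$.

Along a path, costs are added and matrices are multiplied. A *run* is a path from an initial state to a final state. Its *weight* is the product of the initial vector, its matrix and the final vector. The automaton is *trim* if every state lies on a run, all initial and final vectors are positive, and no edge matrix has a zero row or column.

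**Lemma 14.** *If all runs of a counting automaton have positive weight, then there is a trim one whose runs correspond to them bijectively through a map on edges, with the same costs and weights.*

*Proof.* Use the states $(q,F,B)$, where $F,B\subseteq C_q$ and $F\cap B\ne\emptyset$, with cells $F\cap B$. An edge with matrix $M$ lifts to an edge from $(q,F,B)$ to $(q',F',B')$ when

$$F'=\{j\mid \exists i\in F.\ M_{ij}>0\}\quad\text{and}\quad B=\{i\mid\exists j\in B'.\ M_{ij}>0\}.$$

At an initial state, $F$ must be the support of the initial vector, and at a final state, $B$ must be that of the final vector. Restrict all matrices and vectors to the new cells, and delete states that lie on no run.

Each run has exactly one lift, and only zero terms are dropped from its weight. The displayed conditions exclude zero rows and columns. ∎

From now through Lemma 22, we assume that $L_{\mathrm{tree}}$ is EDT0L.

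**Lemma 15.** *There is a trim counting automaton $\mathcal A$, with edge costs at most one, whose set of (cost, weight) pairs of runs is*

$$\mathcal P=\{(\lambda,\,k\lambda+y)\mid\lambda\in\mathbb N,\ k\ge1,\ y\in X_k\}.$$

*Proof.* Take a unary-PMCFG for $L_{\mathrm{tree}}$. Read a derivation as a sequence of tuples that starts with the empty tuple, applies a constant rule, and ends with the generated string. The *multiplicity* of a component is the number of times it is inserted into the final string.

Annotate each component with its multiplicity and its number of $b$'s, both capped at $2$. The rules determine the first annotation backward and the second forward. So the annotated nonterminals, with one extra initial state, form a finite graph whose runs are the derivations. Delete every state in which some component has both annotations equal to $2$.

Take one cell for each component and one for the constant $1$. The numbers of $c$'s are then updated by matrices over $\mathbb N$, so we can make the weight equal to the final number of $c$'s.

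For the cost, consider the total number of $b$'s in the components of multiplicity one. Each such component occurs exactly once within the multiplicity-one components of the next tuple. Their other ingredients are terminals and components of multiplicity at least two, whose numbers of $b$'s are known exactly from the annotation. Hence, the increase of the total depends only on the edge. Let this increase be the cost of the edge. The cost of a run is then the final number of $b$'s.

All resulting pairs lie in $\mathcal P$. Conversely, given $(\lambda,n)\in\mathcal P$, consider the string $ab\,a^2b\cdots a^{\lambda}b\,c^n$. A factor with two $b$'s occurs only once in it, so its derivations avoid the deleted states.

Finally, subdivide edges using identity matrices to make all costs at most one, and apply Lemma 14. ∎

### 5.2. Separating the size of the tree from its value

Let $\kappa$ bound the number of cells of a state of $\mathcal A$.

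**Definition 16.** The *type* of a nonempty path consists of its source, its target and its matrix with entries capped at $2$. Types, together with a zero for mismatched endpoints, form a finite semigroup.

Let $(q,q,E)$ be an idempotent type. A cell $i$ is *recurrent* if $E_{ii}\ge1$. The type is *slow* if no diagonal entry is $2$ and there are no three distinct recurrent cells $i,j,l$ with $E_{ij},E_{jl}\ge1$. A *slow cycle* is a path $\sigma_1\cdots\sigma_\kappa$ in which all $\sigma_i$ have positive cost and the same slow type.

**Lemma 17.** *If $V$ is the matrix of a slow cycle, then $V^{t+1}=V+t\Delta$ for all $t\in\mathbb N$. The entries of $\Delta$ are polynomials in the entries of $V$. These polynomials have coefficients in $\mathbb N$ and depend only on the type.*

*Proof.* The support of $E$ is transitive by idempotency. If $i\ne j$ and $E_{ij},E_{ji}\ge1$, then $E_{ii}\ge1$, and idempotency gives $E_{ii}=2$, which is excluded. So we can order the cells to make $E$ upper triangular. Every matrix that caps to $E$, including $V$, is then upper triangular, with diagonal entry $1$ at the recurrent cells and $0$ elsewhere.

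Let $U_j$ be the span of the last $j$ unit row vectors. We claim that a product of at least $j$ such matrices maps $U_j$ to a space whose dimension is at most the number of recurrent cells among the last $j$. This follows by induction on $j$. If the $j$-th cell from the end is not recurrent, the first factor maps $U_j$ into $U_{j-1}$. If it is recurrent, we use $\dim U_j=\dim U_{j-1}+1$.

Thus, the rank of $V$ is at most the multiplicity of its eigenvalue $1$. All Jordan blocks for the eigenvalue $0$ therefore have size one.

View $V$ as a multigraph. A walk without self-loops visits at most two recurrent cells. Inserting self-loops turns it into $t-O(1)$ walks of length $t$ if it visits two, and into at most one such walk otherwise. Hence $V^t=t\Delta+O(1)$, where $\Delta_{ij}$ counts the walks from $i$ to $j$ that have no self-loops and visit exactly two recurrent cells. This count is a polynomial of the required kind.

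Linear growth implies that the Jordan blocks for the eigenvalue $1$ have size at most two. So $V^t$ is affine in $t\ge1$, with slope $\Delta$. ∎

To find slow cycles, we use Simon's factorization theorem in Colcombet's formulation.

**Theorem 18** ([5, 16]). *For every finite semigroup there is $J$ with the following property. For any sequence $s_1,\dots,s_\lambda$ of its elements, the boundaries $0,\dots,\lambda$ can be assigned levels in $\{1,\dots,J\}$ so that, within each class of boundaries, the product $s_{i+1}\cdots s_j$ is the same for all pairs $i<j$. Here, two boundaries are in the same class if they have the same level and no boundary between them has a higher level.*

For a class with at least three boundaries, the common product is idempotent.

**Lemma 19.** *For every $K$ there is $D$ such that every run of $\mathcal A$ with cost $\lambda\ge D$ and weight at most $K\lambda$ contains a slow cycle of cost at most $D$.*

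*Proof.* Write $\|M\|$ for the sum of the entries of $M$. If disjoint factors of a run have matrices $M_1,\dots,M_p$, then

$$\text{weight of the run}\ \ge\ \sum_{i=1}^p\big(\|M_i\|-\kappa^2\big).\tag{2}$$

To see this, regard the weight as the number of complete walks in the layered multigraph of cells. In each factor, call one walk *standard* for each connected pair of end cells. By trimness, every nonstandard walk in a factor extends to a complete walk, which we can reroute to be standard in all the other factors. The complete walks so obtained are distinct, proving (2).

Suppose that the lemma fails, and take a sequence of counterexamples with $D\to\infty$. Cut each into $\lambda$ paths of cost one, and apply Theorem 18 to their types. We show by downward induction on $j$ that level $j$ has $o(\lambda)$ boundaries. This is a contradiction, because there are $\lambda+1$ boundaries in all.

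By the induction hypothesis, level $j$ has $p=o(\lambda)$ classes. They span disjoint factors of the run. A class with $g+1$ boundaries spans $g$ consecutive paths of the same type. There are three kinds of classes.

- The classes with $g\le1$ contain at most $2p$ boundaries.
- A class of slow type contains $\lfloor g/\kappa\rfloor$ disjoint slow cycles, each of cost more than $D$. These classes contain at most $\kappa\lambda/D+\kappa p$ boundaries.
- Every other class has an idempotent type that is not slow. Its matrix $M$ satisfies $\|M\|\ge\binom g2$, since a diagonal entry $2$ gives at least $2^g$ walks and a chain of three recurrent cells gives at least $\binom g2$. By (2), $\sum g^2=O(\lambda)$ over these classes. The Cauchy–Schwarz inequality gives $\sum g\le\sqrt{p\cdot O(\lambda)}=o(\lambda)$.

Each kind thus contributes $o(\lambda)$ boundaries. ∎

**Lemma 20.** *There are a trim counting automaton $\mathcal B$ and a $\mathbb Z$-rational function $Y$ on strings of its edges such that:*

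1. *every run $\pi$ has some cost $\delta\ge1$ and weight $\delta k$ for an integer $k\ge1$, and $Y(\pi)/\delta\in X_k$;*
2. *for every $k$ there is $D_k$ such that every $y\in X_k$ equals $Y(\pi)/\delta$ for some run $\pi$ with cost $\delta$ and weight $\delta k\le D_k$.*

*Proof.* A *marked run* is a run of $\mathcal A$ with a distinguished slow cycle $\sigma_1\cdots\sigma_\kappa$. We encode it by tagging each edge as lying before the cycle, in a given $\sigma_i$, or after the cycle. Since there are finitely many types, the marked runs form a regular language.

For a marked run, let $\lambda$ and $n$ be its cost and weight, and let $\delta$ be the cost of the cycle. Put

$$\nu=\mathbf a\Delta\mathbf b\qquad\text{and}\qquad Y=\delta n-\lambda\nu,$$

where $\mathbf a$ is the row vector computed before the cycle, $\mathbf b$ is the column vector computed after it, and $\Delta$ comes from Lemma 17.

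Make a regular case distinction on the endpoints of the run and the type of the cycle. In each case, the entries of $\mathbf a$, $V$ and $\mathbf b$ are $\mathbb N$-rational functions of the marked run: pad all matrices to size $\kappa$, and assign the identity to edges outside the relevant part. The additive functions $\lambda$ and $\delta$ are also $\mathbb N$-rational. Hence $\nu$ is $\mathbb N$-rational and $Y$ is $\mathbb Z$-rational.

Repeating the cycle shows that $(\lambda+t\delta,\,n+t\nu)\in\mathcal P$ for all $t\in\mathbb N$. So for each $t$ there is an integer $k$ with $1\le k\le n+\nu$ and

$$(n-k\lambda)+t(\nu-k\delta)\in X_k.$$

By (S), each $k\ne\nu/\delta$ serves only a set of $t$ of density zero. Therefore $k=\nu/\delta$ is a positive integer, and

$$Y/\delta=n-k\lambda\in X_k.\tag{3}$$

Next, fix $k$, and take $D$ from Lemma 19 for $K=k+1$. Given $y\in X_k$, use (S) to choose $\lambda>\max(D,y)$ such that $y+j\lambda\notin X_{k-j}$ for all $1\le j<k$. Take a run of $\mathcal A$ with cost $\lambda$ and weight $k\lambda+y$, and mark a slow cycle of cost $\delta\le D$.

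By (3), $k'=\nu/\delta$ satisfies $y+(k-k')\lambda\in X_{k'}$. This number would be negative if $k'>k$, and the choice of $\lambda$ excludes $k'<k$. Hence $\nu=\delta k\le Dk$ and $Y/\delta=y$.

To obtain $\mathcal B$, equip a deterministic finite automaton for the marked runs with the matrices and vectors of $\nu$. Give the edges of the marked cycle their original costs, and give all other edges cost zero. Then apply Lemma 14, and pull $Y$ back along the map on edges. ∎

### 5.3. From runs to matrix products

Call a subset $Z$ of a finite-dimensional real affine space $H$ *dense* in $H$ if finitely many proper affine subspaces of $H$ cannot cover it. If a finite union is dense in $H$, then so is one of its members. Also, $\mathbb N^k$ is dense in $\mathbb R^k$.

**Lemma 21.**

1. *Every subset of $\mathbb R^d$ is a finite union of sets, each dense in its own affine hull.*
2. *If $Z_i$ is dense in $H_i$ for $i=1,2$, then $Z_1\times Z_2$ is dense in $H_1\times H_2$.*
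3. *Let $Z$ be dense in $H$, and let $\mu_1,\dots,\mu_n$ be affine functions on $H$ that map $Z$ into $\frac12\mathbb Z$. If a real linear combination $\sum_jc_j2^{\mu_j}$ vanishes on $Z$, then it vanishes on $H$.*

*Proof.* (1) follows by induction on the dimension of the hull.

For (2), take finitely many nonzero affine functions on $H_1\times H_2$. We can choose $\xi_1\in Z_1$ so that none becomes identically zero on $H_2$, and then $\xi_2\in Z_2$ so that none vanishes at $(\xi_1,\xi_2)$.

For (3), merge terms whose exponents differ by a constant, and discard zero terms. Suppose that some term remains. For any bound, the points of $Z$ at which two exponents differ by at most that bound lie in finitely many hyperplanes. So at some point of $Z$, one term exceeds all the others together in absolute value, a contradiction. ∎

An *$(r,C)$-factorization* of a tree $T$ on $k$ vertices consists of affine spaces $H_1,\dots,H_m$ of dimension at most $C$, a surjective affine map $\ell:H_1\times\cdots\times H_m\to\mathbb R^k$, and matrix-valued functions $\Phi_i$ on $H_i$, with at most $r$ rows and columns, such that

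$$\mathrm{val}\big(T,\ell(\xi_1,\dots,\xi_m)\big)=\Phi_1(\xi_1)\cdots\Phi_m(\xi_m)\quad\text{for all }\xi_1,\dots,\xi_m.$$

**Lemma 22.** *There are $r$ and $C$ such that every tree with at least two vertices has an $(r,C)$-factorization.*

*Proof.* Take $\mathcal B$ and $Y$ from Lemma 20, and let $r$ be the dimension of $Y$.

*Step 1: expressing $Y$ by its values on test runs.* For a state $q$, consider the matrix $\big(Y(\pi\pi')\big)$, where $\pi$ ranges over paths from an initial state to $q$, and $\pi'$ over paths from $q$ to a final state. Its rank is between $1$ and $r$. Choose finite sets $P_q$ of rows and $S_q$ of columns that give an invertible submatrix $G_q$ of the same rank. Then

$$Y(\pi\pi')=\big(Y(\pi s)\big)_{s\in S_q}\;G_q^{-1}\;\big(Y(p\pi')\big)_{p\in P_q}.$$

For a path $\sigma$ from $q$ to $q'$, let $B(\sigma)=\big(Y(p\sigma s)\big)_{p\in P_q,\,s\in S_{q'}}$. Iterating the identity along a run $\sigma_1\cdots\sigma_m$ through the states $q_0,\dots,q_m$ gives

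$$Y(\sigma_1\cdots\sigma_m)=\mathbf u\,G_{q_0}^{-1}B(\sigma_1)G_{q_1}^{-1}\cdots B(\sigma_m)G_{q_m}^{-1}\,\mathbf v,\tag{4}$$

where the integer vectors $\mathbf u$ and $\mathbf v$ depend only on $q_0$ and $q_m$.

*Step 2: cutting runs into light paths.* Call a path *light* if no entry of its matrix exceeds the largest entry of an edge matrix of $\mathcal B$. We claim that a run of weight $\nu$ is a concatenation of at most $\nu$ light paths.

By trimness, the current row vector along the run is positive, and the sum of its entries is nondecreasing and at most $\nu$. An edge leaves the sum unchanged only if all rows of its matrix are unit vectors. Cut after every edge that increases the sum. Each row of the matrix of a piece is then a unit vector or a row of an edge matrix, which proves the claim.

For light $\sigma$, the weights of the test runs $p\sigma s$ are bounded by a constant $C_0$. By Lemma 20(1), each entry of $B(\sigma)$ is a sum of at most $2C_0$ powers of two. Fix such an expression for each entry. The numbers of summands in the entries form the *shape* of $\sigma$. Their exponents form its *exponent vector*, which has at most $C=2C_0r^2$ coordinates. Note that $r$ and $C$ depend only on $\mathcal B$ and $Y$.

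*Step 3: recombining the pieces.* Fix a tree $T$ with $k\ge2$ vertices. Group the light paths of cost at most $D_k$ by source, target, matrix, cost and shape. By Lemma 21(1), we can refine this into finitely many groups such that the exponent vectors of each group are dense in their affine hull.

For each $x\in\mathbb N^k$, take a run for $y=\mathrm{val}(T,x)$ from Lemma 20(2), and cut it into at most $D_k$ light paths. Only finitely many sequences of groups arise. So one sequence arises for all $x$ in a set $\mathcal X$ that is dense in $\mathbb R^k$.

Let $Z_1,\dots,Z_m$ be the sets of exponent vectors of the groups in this sequence, and let $H_i$ be the affine hull of $Z_i$. By Lemma 21(2), $Z=\prod_iZ_i$ is dense in $H=\prod_iH_i$. Any choice of one path from each group forms a run, and all these runs have the same cost $\delta$ and the same weight $\delta k$.

Regard the exponents in (4) as real variables and divide by $\delta$. This gives a function $F(\xi)=\Phi_1(\xi_1)\cdots\Phi_m(\xi_m)$ on $H$, with matrices of at most $r$ rows and columns, such that

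$$\{\mathrm{val}(T,x)\mid x\in\mathcal X\}\ \subseteq\ F(Z)\ \subseteq\ X_k.\tag{5}$$

Expanding the product, we have $F=\sum_jc_j2^{\mu_j}$, where the $c_j$ are rational and the $\mu_j$ are linear forms with integer coefficients.

*Step 4: obtaining an identity.* Let $\xi\in Z$. By (5), $F(\xi)=\mathrm{val}(T',x')$ for some tree $T'$ on $k$ vertices and some $x'\in\mathbb N^k$. Move all terms to one side and clear denominators. Let $W$ be the sum of the absolute values of the coefficients, which does not depend on $\xi$.

Sort the exponents and split them into clusters at all gaps larger than $\log_2W$. At such a gap, let $e$ be the exponent just above it. The terms above the gap sum to a multiple of $2^e$, and those below sum to less than $2^e$ in absolute value. Both sums must be zero, so every cluster sums to zero.

All terms of $\mathrm{val}(T',x')$ have the same sign, so every cluster contains some $\mu_j(\xi)$. Consequently, each $2x'_v$ equals some $\mu_j(\xi)$ plus an integer bounded independently of $\xi$.

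There are only finitely many possibilities for $T'$, for these indices $j$, and for these integers. One of them holds on a dense subset of $Z$. By Lemma 21(3), we obtain a tree $T'$ and an affine map $\ell:H\to\mathbb R^k$, with $\ell(Z)\subseteq(\frac12\mathbb Z)^k$, such that

$$F(\xi)=\mathrm{val}(T',\ell(\xi))\quad\text{for all }\xi\in H.$$

*Step 5: identifying the tree.* Choose $x\in\mathcal X$ that satisfies no nontrivial homogeneous linear relation with integer coefficients in $[-4,4]$. If $\ell$ is not surjective, also require that no permutation of $x$ lie in $\ell(H)$. Density permits both requirements.

By (5), $\mathrm{val}(T,x)=\mathrm{val}(T',x')$ for some $x'\in\ell(Z)$. All exponents on the right are integers, since otherwise the sum would be irrational. The left side is a sum of $2k-1$ distinct powers of two, and the right side also has $2k-1$ terms. By uniqueness of binary expansions, the exponents on the right are distinct and form the same set.

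By the choice of $x$, the only nonconstant three-term arithmetic progressions in this set are $2x_u,\ x_u+x_v,\ 2x_v$ for the edges $\{u,v\}$ of $T$. Each edge $\{u',v'\}$ of $T'$ also gives a nonconstant progression, so $\{x'_{u'},x'_{v'}\}=\{x_u,x_v\}$ for some edge of $T$.

Matching equal labels therefore gives an injective homomorphism from $T'$ to $T$. Both trees have $k$ vertices, so it is an isomorphism. In particular, $x'$ is a permutation of $x$, and hence $\ell$ is surjective. Renaming the vertices gives the factorization. ∎

### 5.4. Complete binary trees have no bounded factorization

**Lemma 23.** *For fixed $r,C$ and sufficiently large $h$, the complete binary tree $T$ with $k=2^h-1$ vertices has no $(r,C)$-factorization.*

*Proof.* Suppose that it has one, and choose an origin in each $H_i$. Fix $0\le i\le m$, and split the variables into $\xi'=(\xi_1,\dots,\xi_i)$ and $\xi''=(\xi_{i+1},\dots,\xi_m)$. Write the linear part of the $v$-th coordinate of $\ell$ as $p_v(\xi')+q_v(\xi'')$. Since $\ell$ is surjective, the $k$ pairs $(p_v,q_v)$ are linearly independent. We have

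$$\mathrm{val}(T,\ell(\xi))=\sum_{p,q}\Gamma_{pq}\,2^{p(\xi')}\,2^{q(\xi'')},$$

where the nonzero entries of the finite matrix $\Gamma$ are at $(2p_v,2q_v)$ for the vertices $v$ and at $(p_u+p_v,\,q_u+q_v)$ for the edges $\{u,v\}$.

The factorization writes this function as a sum of at most $r$ products $f(\xi')g(\xi'')$. Exponentials of distinct linear forms are linearly independent, so $\Gamma$ has rank at most $r$.

No $2\times2$ submatrix of $\Gamma$ has four nonzero entries. Indeed, regard the vertex terms as self-loops added to $T$. The positions on the two diagonals of such a submatrix have the same sum. By independence, the four distinct edges or self-loops would then have the form $\{t,u\},\{v,w\}$ and $\{t,v\},\{u,w\}$. They would form a closed trail of length four. This is impossible, since every edge of $T$ is a bridge and each vertex has only one self-loop.

Choose a set $P$ of at most $r$ rows that span the row space. Every nonzero column is nonzero in some row of $P$, and two distinct rows share at most one nonzero column. So each row outside $P$ has at most $r$ nonzero entries. The rows outside $P$ are spanned by at most $r$ of them, so their nonzero entries lie in a set $Q$ of at most $r^2$ columns.

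Let $\bar P$ and $\bar Q$ be the spans of the linear forms that index $P$ and $Q$. Put $\rho=r+r^2$ and

$$A_i=\{v\mid p_v\notin\bar P\}.$$

For $v\in A_i$, the entry at $(2p_v,2q_v)$ shows that $q_v\in\bar Q$. Let $u\notin A_i$ be a neighbor of $v$. Then $p_u+p_v\notin\bar P$, so $q_u+q_v\in\bar Q$, and hence $(p_u,q_u)\in\bar P\times\bar Q$. By independence, there are at most $\rho$ such vertices $u$. Therefore, at most $3\rho$ edges leave $A_i$.

The indicator function of $A_i$ is a signed sum of the indicators of the subtrees below these edges, possibly together with that of the whole tree. There are only $h$ subtree sizes. Hence, as $i$ varies, $|A_i|$ takes at most $(2h+1)^{3\rho+1}$ values.

On the other hand, let $d_i$ be the dimension of the span of all $p_v$. By the definition of $A_i$, we have $d_i\le|A_i|+r$. The pairs $(p_v,q_v)$ with $v\in A_i$ are independent and have $q_v\in\bar Q$, so $|A_i|\le d_i+r^2$. Thus $d_i$ is within $\rho$ of $|A_i|$.

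Moreover, $d_0=0$, $d_m=k$ and $0\le d_i-d_{i-1}\le C$. So the $d_i$ take at least $k/C$ distinct values, and

$$\frac{2^h-1}{C}\le(2\rho+1)(2h+1)^{3\rho+1}.$$

This fails for large $h$. ∎

*Proof of Proposition 12.* If $L_{\mathrm{tree}}$ were EDT0L, Lemma 22 would contradict Lemma 23. ∎

Propositions 10 and 12 together prove Theorem 9.

## 6. Related Work

The closest results are the copying theorems of Engelfriet and Skyum [6] and of Kanazawa and Salvati [7]. The observation that copying forces parts of a derivation to be deterministic, used at the start of Section 3, comes from [6]. With two copies it does not apply to the spine, and Lemma 5 describes the freedom that remains there. It follows from [7] that $\mathrm{Copy}_2(D_1)$ is not a well-nested multiple context-free language. Corollary 7 extends this to all indexed languages.

PMCFGs are due to Seki et al. [15], and Nishida and Seki [10] identified the unary case with EDT0L. Our grammar $G_m$ adapts the memory-cell construction of Nogami and Terauchi [11], and the annotation in Lemma 15 adapts their count of future references. They use the triple copying theorem to compare language classes but do not consider two copies. Padding a string so that a copied component holds at most one significant letter is an argument of Latteux [8]. Bishop et al. [4] give a recent account of it and apply it to word problems of groups.

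Section 5 uses several other known tools. The growth patterns excluded in Definition 16 are those of ambiguity theory, as in Weber and Seidl [18]. Equation (4) is the usual Hankel matrix construction [3]. Our notion of density is an affine version of the linear Zariski topology of Bell and Smertnig [2]. Bounding the size of a matrix product by the rank of a coefficient matrix is Nisan's method [9]. Here it has to withstand an arbitrary surjective affine substitution in the exponents. Finally, it is known from the isoperimetry of trees [12] that in a complete binary tree, all vertex sets of certain sizes have large boundary.

## 7. Conclusion

We have shown that the double copying theorem fails for indexed languages (Theorem 9), and that it can fail only through high powers (Theorem 4). The table summarizes the copying theorems discussed in the paper.

| Hypothesis | Must $L$ be EDT0L? | Evidence |
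|---|---|---|
| $\mathrm{Copy}_3(L)$ is indexed | Yes | [6] |
| $\mathrm{Copy}_2(L)$ is ET0L | Yes | [6] |
| $\mathrm{Copy}_2(L)$ is well-nested multiple context-free | Yes, of finite index | [7] |
| $\mathrm{Copy}_2(L)$ is indexed and $L$ has bounded exponent | **Yes** | Corollary 6 |
| $\mathrm{Copy}_2(L)$ is indexed | **No** | Theorem 9 |

Two questions are left for future work. Our counterexample uses the prefix $s$ to expose the size of the tree, and we do not know whether there is a counterexample over a one-letter alphabet. Also, the selection of excursions in Section 3 relies on Dickson's lemma, and we have not determined the cost of constructing $G_m$ from a given grammar.
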